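\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm31}{Theorem 3.1}
\newtheorem*{thm42}{Theorem 4.2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\NNN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\link}{\operatorname{link}}

\begin{document}

\title[On relative embeddings of surface groups]{On Relative Embeddings of Surface Groups into Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\NNN'$ be the class of graphs whose right-angled Artin groups admit no relative embedding of a compact hyperbolic surface group. Kim proved that $\NNN'$ is preserved by complete graph amalgamation and by the addition of a bisimplicial edge. We give short proofs of both theorems by working on a surface of least complexity.
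\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs here are finite and simple. The \emph{right-angled Artin group} $A(\Gamma)$ is generated by the vertex set $V(\Gamma)$, subject to the relations that adjacent vertices commute. For $U\subseteq V(\Gamma)$, we write $\langle U\rangle$ for the subgroup generated by $U$. If the vertices in $U$ are pairwise adjacent, we call $\langle U\rangle$ a \emph{clique subgroup}; $U$ may be empty. The set of neighbors of a vertex $a$ is denoted by $\link(a)$. Surfaces are compact, connected and oriented, and a surface is \emph{hyperbolic} if its Euler characteristic is negative.

Let $\NNN$ be the class of graphs $\Gamma$ for which $A(\Gamma)$ contains no closed hyperbolic surface group. A cycle of length at least five lies outside $\NNN$~\cite{SDS1989}, and the members of $\NNN$ with at most eight vertices were determined by Crisp, Sageev and Sapir~\cite{CSS2008}. In order to study how $\NNN$ behaves under gluing of graphs, Kim~\cite{kim2010} allowed the surface to have boundary.

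\begin{defn}\label{defn:relative}
Let $S$ be a hyperbolic surface, possibly closed. An injective homomorphism $\phi\colon\pi_1(S)\to A(\Gamma)$ is a \emph{relative embedding} if the image of each boundary component is conjugate into a clique subgroup. We write $\Gamma\in\NNN'$ if there is no relative embedding into $A(\Gamma)$ for any $S$.
\end{defn}

The definition in~\cite{kim2010} asks that $\phi$ be induced by a map to the Salvetti complex which sends each boundary component into the torus of a complete subgraph. This is the same condition, because the Salvetti complex is aspherical and a homotopy of $\partial S$ extends over $S$. Clearly $\NNN'\subseteq\NNN$.

We reprove the two main theorems of~\cite{kim2010}, namely Theorems~3.12 and~5.1 of that paper. Say that $\Gamma$ is a \emph{complete graph amalgamation} of $\Gamma_1$ and $\Gamma_2$ if $\Gamma=\Gamma_1\cup\Gamma_2$ and $\Gamma_1\cap\Gamma_2$ is a complete graph, possibly empty.

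\begin{thm31}[Kim]
A complete graph amalgamation of two graphs in $\NNN'$ belongs to $\NNN'$.
\end{thm31}

The original proof doubles the surface and embeds the group of the double into the right-angled Artin group of a larger graph. Injectivity comes from high powers of Dehn twists and a lemma of Baumslag type, and the added vertices are removed again afterwards. We keep both the surface and the graph. A complete subgraph of $\Gamma$ lies in $\Gamma_1$ or in $\Gamma_2$, so each boundary component already belongs to one side, and the two sides can be separated by closed curves alone.

An edge $e=\{a,b\}$ is \emph{bisimplicial} if $u$ and $v$ are equal or adjacent whenever $u\in\link(a)$ and $v\in\link(b)$. We denote by $\Gamma\setminus\mathring e$ the graph obtained by deleting $e$ and keeping its endpoints.

\begin{thm42}[Kim]
If $e$ is a bisimplicial edge of $\Gamma$ and $\Gamma\setminus\mathring e\in\NNN'$, then $\Gamma\in\NNN'$.
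\end{thm42}

The original proof normalizes a system of labeled curves and arcs with respect to a four-term complexity, develops a theory of strips, channels and one-sided arcs, and then establishes eleven claims. The difficulty is caused by the arcs. We dispose of them with one observation: an essential arc labeled $a$ spans a pair of pants, and the commutator subgroup of its fundamental group is mapped into $\langle\link(a)\rangle$. That subgroup is too large to commute with any nontrivial element of a surface group. The closed curves are handled by the minimality of the surface, so we never need to put curves in minimal position.

As in~\cite{kim2010}, it follows that $\NNN'$ contains the chordal graphs and the chordal bipartite graphs (Corollaries~\ref{cor:chordal} and~\ref{cor:cb}). The proofs of the two theorems use only the elementary surface topology recalled in Section~\ref{sec:prelim}.

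\medskip
\noindent\textbf{Note.}
The theorems and corollaries are Kim's, and the contribution of this article is the shorter route to them. Label-reading maps are due to Crisp and Wiest~\cite{CW2004}; the version with boundary in Lemma~\ref{lem:reading}~(1) is~\cite[Proposition~2.1]{kim2010}, and we include its proof. For closed surfaces, the cutting argument of Section~\ref{sec:amalgam} appears in~\cite[Lemma~1.3]{kim2010} and~\cite[Corollary~4.3]{CSS2008}. Playing the commutation of two links against crossing curves is the idea of Claims~1 and~2 in Kim's proof of his Theorem~5.1, and~\cite[Lemma~6.3]{CSS2008} is a counterpart of that theorem for $\NNN$. The two boundary loops at the ends of an arc are used in~\cite[Lemma~3.4]{kim2010} and~\cite[Corollary~4.3]{CSS2008}, in situations where their images commute. Lemma~\ref{lem:minimal} is modeled on the familiar practice of cutting a surface along accidental parabolics in $3$--manifold theory. Statement numbers refer to the arXiv versions.

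\section{Label-Reading Maps on Minimal Surfaces}\label{sec:prelim}

Let $S$ be a hyperbolic surface. A \emph{curve} is a simple closed curve in the interior of $S$, and an \emph{arc} is a properly embedded arc. A curve is \emph{inessential} if it cuts off a disk or a collar of a boundary component, and an arc is \emph{inessential} if it cuts off a disk. All other curves and arcs are \emph{essential}. We use two standard facts. For the first, see~\cite[Chapter~1]{FM2012}; the second follows from van Kampen's theorem.
\begin{itemize}
\item[(F1)] Every nontrivial element of $\pi_1(S)$ has infinite cyclic centralizer. An element represented by an essential curve is nontrivial and generates its own centralizer.
\item[(F2)] A subsurface is $\pi_1$--injective if its frontier consists of curves, none of which bounds a disk in $S$.
\end{itemize}
Call a connected open set $S_0\subseteq S$ \emph{full} if $\pi_1(S_0)\to\pi_1(S)$ is onto. If finitely many disjoint disks and collars are cut off from $S$, what remains is full.

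For a curve or an arc $\alpha$, let $\bar\alpha$ be the union of $\alpha$ and the boundary components that it meets. We say that $\alpha$ and $\beta$ \emph{touch} if $\bar\alpha\cap\bar\beta\ne\varnothing$. Thus they either intersect or end on a common boundary component.

\begin{defn}\label{defn:dissection}
A \emph{$\Gamma$--dissection} of $S$ is a finite set $\HH$ of transversely oriented curves and arcs in general position, each labeled by a vertex of $\Gamma$, such that
\begin{itemize}
\item[(i)] distinct members with the same label are disjoint;
\item[(ii)] members that touch have equal or adjacent labels.
\end{itemize}
\end{defn}

A loop in general position reads a word: on crossing a member labeled $v$, it records $v$ or $v^{-1}$ according to the transverse orientation. A generic homotopy changes this word by two kinds of \emph{moves}:
\begin{itemize}
\item inserting or deleting a subword $vv^{-1}$ or $v^{-1}v$;
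\item interchanging consecutive letters $u^{\pm1}$ and $v^{\pm1}$, where $u$ and $v$ are adjacent.
\end{itemize}
So each base point $p$ off the members of $\HH$ gives a homomorphism $\pi_1(S,p)\to A(\Gamma)$, the \emph{label-reading map}. Moving $p$ changes this map by a conjugation. We call $\HH$ \emph{faithful} if the map is injective.

\begin{lem}\label{lem:reading}
Let $S$ be a hyperbolic surface.
\begin{enumerate}
\item The relative embeddings $\pi_1(S)\to A(\Gamma)$ are exactly the label-reading maps of faithful $\Gamma$--dissections.
\item If $\HH$ is faithful and $S_0$ is full, then the members of $\HH$ that meet $S_0$ form a faithful dissection.
\item If a faithful $\Gamma$--dissection is also a $\Lambda$--dissection for some subgraph $\Lambda$ of $\Gamma$, not necessarily induced, then $\Lambda\notin\NNN'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (ii), each boundary component reads an element of a clique subgroup. Hence a faithful dissection gives a relative embedding.

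Conversely, let $\phi$ be a relative embedding. Take standard generators $x_i,y_i,d_j$ of $\pi_1(S)$, where the $d_j$ go around the boundary components and $\prod[x_i,y_i]\prod d_j=1$. Represent $\phi(x_i)$, $\phi(y_i)$ and $\phi(d_j)$ by words $X_i$, $Y_i$ and $T_jW_jT_j^{-1}$, where the vertices occurring in each $W_j$ are pairwise adjacent. The word
\[
w=\prod_i X_iY_iX_i^{-1}Y_i^{-1}\prod_j T_jW_jT_j^{-1}
\]
is trivial in $A(\Gamma)$, so a sequence of moves takes it to the empty word. Write $w$ around the boundary of a disk, and write the successive words on shrinking concentric circles. Join each letter to its copy on the next circle, and join the two letters of each inserted or deleted pair to one another. This draws labeled strands, transversely oriented by the exponents, and two strands cross only if their labels are adjacent.

Now glue the sides $X_i,Y_i,T_j$ to the sides $X_i^{-1},Y_i^{-1},T_j^{-1}$. The disk becomes $S$, the sides $W_j$ become its boundary components, and the strands fit together into a $\Gamma$--dissection. Its label-reading map agrees with $\phi$ on the generators.

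(2) Choose the base point in $S_0$. Every element of $\pi_1(S)$ is represented by a loop in $S_0$, and such a loop reads the same word in both dissections.

(3) The label-reading map to $A(\Gamma)$ is the label-reading map to $A(\Lambda)$ followed by the natural homomorphism $A(\Lambda)\to A(\Gamma)$. So the map to $A(\Lambda)$ is injective, and (1) applies.
\end{proof}

\begin{lem}[minimal surfaces]\label{lem:minimal}
If $\Gamma\notin\NNN'$, then some hyperbolic surface $S$ has a faithful $\Gamma$--dissection $\HH$ with the following properties.
\begin{itemize}
\item[(a)] Every member of $\HH$ is essential.
\item[(b)] No essential curve on $S$ reads an element conjugate into a clique subgroup.
\end{itemize}
\end{lem}

\begin{proof}
For a surface of genus $g$ with $m$ boundary components, put $\xi=3g+m$. Among the hyperbolic surfaces that have a faithful $\Gamma$--dissection, choose $S$ with least $\xi$. Then choose such a dissection $\HH$ of $S$ with the fewest members. An inessential member misses a full subset of $S$, so (a) follows from Lemma~\ref{lem:reading}~(2).

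Suppose an essential curve $c$ violates (b), and let $S'$ be a component of $S$ cut along $c$. Then $S'$ is hyperbolic, and it is $\pi_1$--injective by (F2). Each of its boundary components is a boundary component of $S$ or is parallel to $c$. Hence the label-reading map restricts to a relative embedding of $\pi_1(S')$, and $S'$ has a faithful $\Gamma$--dissection by Lemma~\ref{lem:reading}~(1). If $c$ does not separate, then $\xi(S')=\xi(S)-1$. If $c$ separates, then the two pieces have $\xi\ge3$ and their values add up to $\xi(S)+2$. In both cases $\xi(S')<\xi(S)$, a contradiction.
\end{proof}

\section{Amalgamating Along Complete Subgraphs}\label{sec:amalgam}

\begin{thm}\label{thm:amalgam}
A complete graph amalgamation of two graphs in $\NNN'$ belongs to $\NNN'$.
\end{thm}

\begin{proof}
Let $\Gamma=\Gamma_1\cup\Gamma_2$ with $K=\Gamma_1\cap\Gamma_2$ complete, and suppose $\Gamma\notin\NNN'$. Take $S$ and $\HH$ from Lemma~\ref{lem:minimal}. For $i=1,2$, let $Z_i$ be the union of the sets $\bar\alpha$ over all $\alpha\in\HH$ labeled in $V(\Gamma_i)\setminus V(K)$. No edge joins $V(\Gamma_1)\setminus V(K)$ to $V(\Gamma_2)\setminus V(K)$, so $Z_1\cap Z_2=\varnothing$ by (ii).

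Let $N$ be a regular neighborhood of $Z_1$ that misses $Z_2$. Each component of $\partial S$ is contained in $Z_1$ or disjoint from it. So the frontier of $N$ consists of disjoint curves $c_1,\dots,c_k$, where $k\ge0$, and contains no arcs. Each $c_j$ misses $Z_1\cup Z_2$ and therefore reads an element of $\langle V(K)\rangle$. By (b), it cuts off a closed disk or collar $D_j$.

Two of the $D_j$ cannot cover $S$: otherwise one of them would contain a full set, and $\pi_1(S)$ would be cyclic. Thus any two are nested or disjoint, and $S_0=S\setminus\bigcup_jD_j$ is full. Since $S_0$ is connected and misses the frontier of $N$, it lies inside $N$ or outside $N$, and so it misses $Z_2$ or $Z_1$. Consequently, for some $i$, all members of $\HH$ that meet $S_0$ are labeled in $V(\Gamma_i)$. They form a $\Gamma_i$--dissection, because $\Gamma_i$ is an induced subgraph of $\Gamma$. Lemma~\ref{lem:reading}~(2) and~(3) give $\Gamma_i\notin\NNN'$.
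\end{proof}

A graph is \emph{chordal} if it has no induced cycle of length four or more.

\begin{cor}\label{cor:chordal}
$\NNN'$ contains every chordal graph.
\end{cor}

\begin{proof}
Complete graphs lie in $\NNN'$, as their groups are abelian. By a theorem of Dirac~\cite{dirac1961}, any other chordal graph is a complete graph amalgamation of two proper induced subgraphs. These are again chordal, so we may induct on the number of vertices.
\end{proof}

\section{Bisimplicial Edges}\label{sec:bisimp}

For a member $\alpha$ of a dissection, let $N_\alpha$ be a regular neighborhood of $\bar\alpha$, so thin that every member meeting it touches $\alpha$.

\begin{lem}\label{lem:link}
Let $\alpha$ be an essential member, labeled $a$, of a $\Gamma$--dissection of a hyperbolic surface $S$. Let $\phi$ be the label-reading map at a base point $p$ in the interior of $N_\alpha$. Then $\pi_1(S,p)$ has a nontrivial subgroup $M_\alpha$ such that $\phi(M_\alpha)\subseteq\langle\link(a)\rangle$ and
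\begin{enumerate}
\item if $\alpha$ is a curve, then $M_\alpha$ is generated by a simple loop parallel to $\alpha$;
\item if $\alpha$ is an arc, then $M_\alpha$ is not cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\alpha$ is a curve. By (i) and (ii), all other members meeting the annulus $N_\alpha$ are labeled in $\link(a)$. Let $M_\alpha$ be generated by a simple loop through $p$ that runs parallel to $\alpha$ in $N_\alpha\setminus\alpha$. This loop reads a word in $\link(a)$, and it is nontrivial by (F1).

Suppose $\alpha$ is an arc. Then $N_\alpha$ is a pair of pants, whether $\alpha$ meets one boundary component or two. No curve in its frontier bounds a disk, for then $\alpha$ would be inessential in the first case, and $S$ would be an annulus in the second. By (F2), $F=\pi_1(N_\alpha,p)$ is a free subgroup of rank two in $\pi_1(S,p)$. By (ii), $\phi(F)$ lies in $\langle\{a\}\cup\link(a)\rangle$. Since $a$ is central in this group, $\phi([F,F])\subseteq\langle\link(a)\rangle$. Take $M_\alpha=[F,F]$, which is free of infinite rank.
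\end{proof}

\begin{thm}\label{thm:bisimplicial}
If $e$ is a bisimplicial edge of $\Gamma$ and $\Gamma\setminus\mathring e\in\NNN'$, then $\Gamma\in\NNN'$.
\end{thm}

\begin{proof}
Write $e=\{a,b\}$. Bisimpliciality implies that $\langle\link(a)\rangle$ and $\langle\link(b)\rangle$ commute elementwise, and that the vertices in $C=\link(a)\cap\link(b)$ are pairwise adjacent. Moreover,
\[
\langle\link(a)\rangle\cap\langle\link(b)\rangle=\langle C\rangle,
\]
because the retraction of $A(\Gamma)$ that kills the vertices outside $\link(b)$ fixes $\langle\link(b)\rangle$ and maps $\langle\link(a)\rangle$ onto $\langle C\rangle$.

Suppose $\Gamma\notin\NNN'$, and take $S$ and $\HH$ from Lemma~\ref{lem:minimal}. We claim that a member $\alpha$ labeled $a$ never touches a member $\beta$ labeled $b$. If it does, choose the base point $p$ in the interiors of both $N_\alpha$ and $N_\beta$, and let $\phi$ be the label-reading map at $p$. By (a), Lemma~\ref{lem:link} provides nontrivial subgroups $M_\alpha$ and $M_\beta$ of $\pi_1(S,p)$. Their images under $\phi$ commute, and $\phi$ is injective, so $M_\alpha$ and $M_\beta$ commute. By (F1) both are cyclic, and hence both $\alpha$ and $\beta$ are curves.

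Let $x$ and $y$ be the generators of $M_\alpha$ and $M_\beta$ given by Lemma~\ref{lem:link}~(1). Since $x$ commutes with $y$, it is a power of $y$ by (F1). Therefore
\[
\phi(x)\in\langle\link(a)\rangle\cap\langle\link(b)\rangle=\langle C\rangle.
\]
As $x$ is represented by an essential curve, this contradicts (b), and the claim follows.

The claim says that condition (ii) holds for $\HH$ without the edge $e$. So $\HH$ is a $(\Gamma\setminus\mathring e)$--dissection, and $\Gamma\setminus\mathring e\notin\NNN'$ by Lemma~\ref{lem:reading}~(3).
\end{proof}

A graph is \emph{chordal bipartite} if all its induced cycles have length four.

\begin{cor}\label{cor:cb}
$\NNN'$ contains every chordal bipartite graph.
\end{cor}

\begin{proof}
Graphs without edges lie in $\NNN'$ by Corollary~\ref{cor:chordal}. A chordal bipartite graph with at least one edge has a bisimplicial edge~\cite{GG1978}, and deleting a bisimplicial edge leaves a chordal bipartite graph~\cite{BB1997}. Induct on the number of edges, using Theorem~\ref{thm:bisimplicial}.
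\end{proof}

\end{document}
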